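\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bdeta}{\boldsymbol{\eta}}
\newcommand{\vecr}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SEP}{\mathrm{SEP}}
\newcommand{\hit}{\mathcal{H}}

\begin{document}
\title{Short proofs of two Skorokhod embeddings\\ for simple symmetric random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He, Hu, Ob{\l}\'oj and Zhou found two coin-tossing rules that stop a simple symmetric random walk, with uniform integrability, at any prescribed centered law on the integers. One rule is Markovian. The other is of Az\'ema--Yor type and makes the running maximum stochastically largest. We give short, self-contained proofs of both theorems, for the same stopping times and under the same hypotheses. The first follows from a bound on expected numbers of visits. For the second, we cut the target law into slices along its upper tails of barycenter $0,1,2,\dots$; the gambler's ruin formula shows that the $n$th slice is the mass stopped while the maximum equals $n$.
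\end{abstract}

\section{Introduction}

The Skorokhod embedding problem (SEP) asks for a stopping time at which a given process has a given law; \citet{Obloj} surveys its many solutions. This note concerns two solutions for random walk due to \citet{HHOZ}. They were designed for a model of casino gambling, and \citet{HuZhou} have recently adapted one of them to unfair games.

We first fix notation. Let $S=(S_t:t=0,1,\dots)$ be a simple symmetric random walk relative to a filtration $\bF$, with $S_0=0$. Put $S^*_t:=\max_{s\le t}S_s$ and $\hit_n:=\inf\{t:S_t=n\}$, with $\hit_\infty:=\infty$. Write $\cM_0(\bZ)$ for the set of probability measures on $\bZ$ with finite first moment and mean zero. For $\mu\in\cM_0(\bZ)$, let $\SEP(\bF,\mu)$ be the set of a.s.\ finite $\bF$-stopping times $\tau$ such that $S_\tau\sim\mu$ and $(S_{t\wedge\tau})_{t\ge0}$ is uniformly integrable (UI). In the natural filtration of $S$ this set can be empty \citep{CoxObloj}, which is why coins are needed.

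\citet{HHOZ} derive their Markovian embedding from a theorem of \citet{CHO} on Brownian motion stopped by means of its local times. For their Az\'ema--Yor embedding, which is the larger part of their paper, they verify an explicit formula for the stopped mass by an induction with several cases. They then obtain uniform integrability from the criterion of \citet{AGY}, after estimating the tails of both the maximum and the minimum. Two other routes to embeddings of this type are known. Without randomization, the rule of \citet{AY} carries over to the walk, but only when the barycenter function is integer valued \citep{CoxObloj,FYY}. Alternatively, any Brownian embedding of $\mu$ can be projected onto the walk \citep[Section~2]{CoxObloj}. This presupposes the Brownian theorem and does not identify the coins.

We prove both theorems of \citet{HHOZ} from textbook facts about discrete martingales. Section~\ref{se:markov} treats the Markovian rule. For finite Markov chains this is the local rule of \citet{LW}, and equation \eqref{eq:balance} below is the occupation measure equation of \citet{Pitman}. Using it only as an upper bound, we obtain existence and uniform integrability together.

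Section~\ref{se:AY} treats the Az\'ema--Yor rule. There the case-by-case computation is replaced by the one-line identity \eqref{eq:key}, and the two tail estimates and the UI criterion by Fatou's lemma. The ingredients have antecedents. Upper tails of $\mu$ underlie the extremal martingale of \citet{DG} and the approach of \citet{Meilijson} to the Az\'ema--Yor time. Weighting a random barrier so as to cancel a ruin probability goes back to \citet{Hall}. \citet{DR} do this at each new extremum of a walk, and \eqref{eq:key} is a lattice form of the condition of \citet{Rogers} on the joint law of a martingale and its maximum. As in \citet{HHOZ}, we proceed one maximum at a time and prove the bound of \citet{BD} by optional stopping. What we add is the observation that their coins are the hazard rates of weighted differences of consecutive tails, and the short proof that results. Section~\ref{se:ex} contains two examples.

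\section{The Markovian embedding}\label{se:markov}

Given $\vecr=(r^x)\in[0,1]^\bZ$, let $\bxi=(\xi^x_t:t\ge0,\,x\in\bZ)$ be independent $\{0,1\}$-valued variables, independent of $S$, with $\bP(\xi^x_t=0)=r^x$. Then
\[
\tau(\vecr):=\inf\{t\ge0:\xi^{S_t}_t=0\}
\]
is a stopping time of the filtration $\bF^{S,\bxi}$ generated by $(S_t,\xi_t^{S_t})_{t\ge0}$. For $\mu\in\cM_0(\bZ)$ define $\vecr_\mu=(r^x)$ by
\begin{equation}\label{eq:r}
p^x:=\mu(\{x\}),\qquad g^x:=\int|y-x|\,\mu(dy)-|x|,\qquad r^x:=\frac{p^x}{p^x+g^x}.
\end{equation}
Here and below $0/0:=1$. Jensen's inequality gives $g^x\ge0$. Since $\mu$ is centered, $g^x$ equals $2\int(y-x)^+\mu(dy)$ for $x\ge0$ and $2\int(x-y)^+\mu(dy)$ for $x\le0$, so these are the probabilities of \citet[Section~2.2]{HHOZ}.

\begin{theorem}[He, Hu, Ob{\l}\'oj and Zhou]\label{th:markov}
If $\mu\in\cM_0(\bZ)$, then $\tau(\vecr_\mu)\in\SEP(\bF^{S,\bxi},\mu)$.
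\end{theorem}

\subsection{Proof of Theorem \ref{th:markov}}

For every integer $z$,
\begin{equation}\label{eq:abs}
\tfrac12|z-1|+\tfrac12|z+1|=|z|+\one_{z=0}.
\end{equation}
Applying this to both terms of $g^x$ gives
\begin{equation}\label{eq:balance}
p^x+g^x=\one_{x=0}+\tfrac12\big(g^{x-1}+g^{x+1}\big).
\end{equation}
Let $\tau=\tau(\vecr_\mu)$ and $v_t^x:=\sum_{s<t}\bP(S_s=x,\,\tau\ge s)$. Conditioning on the previous position and coin, we find
\[
v_0^x=0,\qquad v_{t+1}^x=\one_{x=0}+\tfrac12\sum_{y=x\pm1}(1-r^y)v_t^y .
\]
As $(1-r^y)(p^y+g^y)=g^y$, induction on $t$ and \eqref{eq:balance} show that $v_t^x\le p^x+g^x$ for all $t$ and $x$. Hence
\begin{equation}\label{eq:bounds}
\bP(\tau<t,\,S_\tau=x)=r^xv_t^x\le p^x,\qquad \bE|S_{t\wedge\tau}|=(1-r^0)v_t^0\le g^0 .
\end{equation}
The second equality holds because, by \eqref{eq:abs}, $\bE|S_{t\wedge\tau}|=\sum_{s<t}\bP(S_s=0,\,\tau>s)$.

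The martingale $(S_{t\wedge\tau})$ is thus bounded in $L^1$ and converges a.s. It moves by $\pm1$ until time $\tau$, so $\tau<\infty$ a.s. By \eqref{eq:bounds} the law of $S_\tau$ is at most $\mu$, and as both have mass one they are equal. Finally, $\bE|S_{t\wedge\tau}|\le g^0=\bE|S_\tau|$. The lemmas of Fatou and Scheff\'e give $S_{t\wedge\tau}\to S_\tau$ in $L^1$, so the stopped walk is UI. \qed

\section{The Az\'ema--Yor embedding}\label{se:AY}

We begin by recalling the stopping rule of \citet[Section~3]{HHOZ}. Fix $\mu\in\cM_0(\bZ)$, and let $\underline x\ge-\infty$ and $\bar x\le\infty$ be the endpoints of its support. Set
\[
\bar\mu(x):=\mu([x,\infty)),\qquad
\psi(x):=\frac1{\bar\mu(x)}\int_{[x,\infty)}y\,\mu(dy),\qquad
b(y):=\sup\{x:\psi(x)\le y\}\quad(y\ge0),
\]
with $\psi(x):=x$ when $\bar\mu(x)=0$. The barycenter function $\psi$ is non-decreasing and tends to $0$ at $-\infty$, and $\psi(x)=\psi(\lceil x\rceil)>x$ for $x<\bar x$. So $b$ is non-decreasing and tends to $\infty$. Moreover $b(0)=\underline x$, $b(y)$ is an integer less than $y$ for $0<y<\bar x$, and $b(y)=y$ for $y\ge\bar x$. For an integer $j<\bar x$,
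\begin{equation}\label{eq:b}
b(y)=j\quad\Longleftrightarrow\quad\psi(j)\le y<\psi(j+1),
\end{equation}
and such a $y$ exists exactly when $j$ is an atom of $\mu$.

For integers $n\ge0$ put $c_n:=b(n)\wedge(n-1)$, so that $c_n=b(n)$ if $n<\bar x$. Only $c_0$ can be infinite. Let
\[
\Gamma^0:=1,\qquad \Gamma^n:=\bar\mu(b(n))\,\frac{\psi(b(n))-b(n)}{n-b(n)}\quad(n\ge1).
\]
For $n\ge\bar x$ this gives $\Gamma^n=\mu(\{n\})$, and $\Gamma^n>0$ for $n\le\bar x$. Whenever $c_n$ is finite, the definition can be rewritten as
\begin{equation}\label{eq:Gamma}
(n-c_n)\,\Gamma^n=\int(x-c_n)^+\mu(dx).
\end{equation}

Now let $0\le n<\bar x$. The \emph{levels} $x^n_1>x^n_2>\cdots$ are the integers not exceeding $n$ in $b([n,n+1])$. By \eqref{eq:b}, they are the atoms of $\mu$ in $[c_n,c_{n+1}]$. If $c_n$ is finite, it is the last level, and we put
\begin{equation}\label{eq:a}
a_n:=\mu(\{c_n\})-\bar\mu(c_n)\,\frac{n-\psi(c_n)}{n-c_n}
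=\frac1{n-c_n}\int_{(c_n,\infty)}(x-n)\,\mu(dx).
\end{equation}
With $j,k$ ranging over the indices of the levels, define
\begin{gather*}
g^n_k:=\frac{n+1-x^n_k}{\Gamma^n}\times
\begin{cases}\mu(\{x^n_k\}),&x^n_k>c_n,\\ a_n,&x^n_k=c_n,\end{cases}
\qquad(k\ge2),\\
f^n_0:=1,\qquad f^n_k:=\sum_{j>k}g^n_j,\qquad \rho^n_k:=1-\frac{f^n_k}{f^n_{k-1}}\qquad(k\ge1).
\end{gather*}
We check in Section~\ref{se:slices} that $\rho^n_k\in[0,1]$. Let $\bdeta=(\eta^n_k)$ be independent $\{0,1\}$-valued variables, independent of $S$, with $\bP(\eta^n_k=0)=\rho^n_k$. Let $\bF^{S,\bdeta}$ be the filtration generated by $\big(S_t,(\eta^{S^*_t}_k)_k\big)_{t\ge0}$.

\begin{theorem}[He, Hu, Ob{\l}\'oj and Zhou]\label{th:AY}
If $\mu\in\cM_0(\bZ)$, then
\[
\tau^{AY}_\mu:=\inf\big\{t\ge0:S_t\le x^{S^*_t}_k\text{ and }\eta^{S^*_t}_k=0\text{ for some }k\big\}\wedge\hit_{\bar x}
\]
belongs to $\SEP(\bF^{S,\bdeta},\mu)$. Moreover, every $\sigma\in\SEP(\bF,\mu)$ satisfies
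\[
\bP(S^*_\sigma\ge n)\le\bP\big(S^*_{\tau^{AY}_\mu}\ge n\big)=\Gamma^n,\qquad n=0,1,2,\dots
\]
\end{theorem}

\subsection{Proof of Theorem \ref{th:AY}}

For $n<\bar x$ let $Z_n$ be the highest level $x^n_k$ with $\eta^n_k=0$, and let $Z_{\bar x}:=\bar x$ if $\bar x$ is finite. These thresholds are independent of each other and of $S$, and
\[
\tau:=\tau^{AY}_\mu=\inf\{t\ge0:S_t\le Z_{S^*_t}\},\qquad c_n\le Z_n\le c_{n+1}\le n .
\]
We describe their laws using the \emph{upper tail of $\mu$ with barycenter $n$}, namely
\[
\mu_n:=\mu|_{(c_n,\infty)}+a_n\delta_{c_n}\quad(0\le n<\bar x),\qquad \mu_n:=\mu(\{n\})\,\delta_n\quad(n\ge\bar x),
\]
where the term $a_0\delta_{c_0}$ is omitted if $c_0=-\infty$. Call $\nu_n:=\mu_n-\mu_{n+1}$ the $n$th \emph{slice}. We use three facts, which do not involve the walk and are proved in Section~\ref{se:slices}: for integers $0\le n\le\bar x$ and $x\in\bZ$,
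\begin{equation}\label{eq:facts}
\mu_n(\bZ)=\Gamma^n,\qquad \sum_{0\le m\le\bar x}\nu_m=\mu,\qquad
\bP(Z_n=x)=\frac{(n+1-x)\,\nu_n(\{x\})}{\Gamma^n},
\end{equation}
where $\nu_n$ is a nonnegative measure carried by $[c_n,c_{n+1}]$.

\paragraph{The stopped law.}
We show by induction that $\bP(\tau\ge\hit_n)=\Gamma^n$. This is clear for $n=0$; suppose it holds for some $n\le\bar x$. The event $\{\tau\ge\hit_n\}$ is determined by $Z_0,\dots,Z_{n-1}$ and the path up to $\hit_n$. It is therefore independent of $Z_n$ and the steps after $\hit_n$. On this event, the walk stops at $x\le n$ before $\hit_{n+1}$ exactly when $Z_n=x$ and the walk goes from $n$ to $x$ without reaching $n+1$. By the gambler's ruin formula the latter has probability $1/(n+1-x)$. So \eqref{eq:facts} gives
\begin{equation}\label{eq:joint}
\bP(\hit_n\le\tau<\hit_{n+1},\,S_\tau=x)
=\Gamma^n\cdot\frac{(n+1-x)\,\nu_n(\{x\})}{\Gamma^n}\cdot\frac1{n+1-x}=\nu_n(\{x\}).
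\end{equation}
Summing over $x$ yields $\bP(\tau\ge\hit_{n+1})=\Gamma^n-\nu_n(\bZ)=\Gamma^{n+1}$. This completes the induction, both sides being zero for $n>\bar x$. Summing \eqref{eq:joint} over $n$ shows that $\tau<\infty$ a.s.\ and $S_\tau\sim\mu$. Also $\bP(S^*_\tau\ge n)=\bP(\tau\ge\hit_n)=\Gamma^n$.

\paragraph{Uniform integrability.}
Since $Z_0\le0$ and $Z_0\le Z_1\le\cdots$, the martingale $(S_{t\wedge\tau})$ never falls below $Z_0$. The conditional Fatou lemma, applied on each event $\{Z_0=z\}\in\cF^{S,\bdeta}_0$, gives
\[
\bE\big[S_\tau\mid\cF^{S,\bdeta}_t\big]\le S_{t\wedge\tau}.
\]
Both sides have mean zero, so they are equal a.s. Hence $(S_{t\wedge\tau})$ is UI.

\paragraph{Optimality.}
Let $\sigma\in\SEP(\bF,\mu)$, $n\ge1$ and $A:=\{\hit_n\le\sigma\}=\{S^*_\sigma\ge n\}$. Optional stopping for the UI martingale $(S_{t\wedge\sigma})$ gives $\bE[S_\sigma\one_A]=n\bP(A)$. By \eqref{eq:Gamma},
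\begin{equation}\label{eq:opt}
(n-c_n)\,\bP(A)=\bE[(S_\sigma-c_n)\one_A]\le\int(x-c_n)^+\mu(dx)=(n-c_n)\,\Gamma^n .
\end{equation}
As $c_n<n$, we conclude that $\bP(A)\le\Gamma^n$. The case $n=0$ is trivial. \qed

\begin{remark}
Inequality \eqref{eq:opt} explains the choice of $\mu_n$. Equality in it requires $\{S_\sigma>c_n\}\subseteq A\subseteq\{S_\sigma\ge c_n\}$ up to null sets, as well as $\bP(A)=\Gamma^n$. Together these say that $\bP(S_\sigma\in\cdot\,,\,S^*_\sigma\ge n)=\mu_n$. Every optimal embedding therefore has the joint law \eqref{eq:joint}.
\end{remark}

\subsection{Proof of \eqref{eq:facts}}\label{se:slices}

\paragraph{The tails.}
By \eqref{eq:b} with $y=n$, the first expression in \eqref{eq:a} is at most $\mu(\{c_n\})$ and the second is positive. Thus, for every $n\ge0$, we have $0\le\mu_n\le\mu$, and $\mu_n$ vanishes below $c_n$ and agrees with $\mu$ above $c_n$. Also $\mu_0=\mu$, because $\psi(\underline x)=0$ when $\underline x$ is finite. Next,
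\begin{equation}\label{eq:bary}
\int(x-n)\,\mu_n(dx)=0.
\end{equation}
This is \eqref{eq:a} for $0<n<\bar x$ and is immediate otherwise. For $n\ge1$ it gives
\[
(n-c_n)\,\mu_n(\bZ)=\int(x-c_n)\,\mu_n(dx)=\int(x-c_n)^+\mu(dx),
\]
so $\mu_n(\bZ)=\Gamma^n$ by \eqref{eq:Gamma}.

\paragraph{The slices.}
If $c_n<c_{n+1}$, then $\mu_{n+1}$ is carried by a set on which $\mu_n=\mu$. If $c_n=c_{n+1}$, the two measures differ only at this point, and $\Gamma^{n+1}\le\Gamma^n$ by \eqref{eq:Gamma}. Either way $\nu_n\ge0$, and $\nu_n$ is carried by the atoms of $\mu$ in $[c_n,c_{n+1}]$. Since $c_n\to\infty$, we have $\mu_n\downarrow0$. The slices, which vanish for $n>\bar x$, therefore add up to $\mu_0=\mu$.

\paragraph{The coins.}
Using \eqref{eq:bary} first for $n+1$ and then for $n$, we obtain
\begin{equation}\label{eq:key}
\int(n+1-x)\,\nu_n(dx)=\int(n+1-x)\,\mu_n(dx)=\Gamma^n .
\end{equation}
So for $n\le\bar x$ the formula $\pi_n(x):=(n+1-x)\nu_n(\{x\})/\Gamma^n$ defines a probability distribution. If $n=\bar x$, it is the point mass at $\bar x=Z_{\bar x}$. If $n<\bar x$, it is carried by the levels $x^n_k$. For $k\ge2$ the level $x^n_k$ lies below $c_{n+1}$, where $\nu_n=\mu_n$, and so $\pi_n(x^n_k)=g^n_k>0$. Consequently
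\[
f^n_k=\sum_{j>k}\pi_n(x^n_j)\qquad(k\ge0),
\]
the case $k=0$ being \eqref{eq:key}. In particular $f^n_{k-1}>0$ and $\rho^n_k\in[0,1]$ for each level $x^n_k$. Finally $\bP(\eta^n_1=\dots=\eta^n_k=1)=\prod_{j\le k}f^n_j/f^n_{j-1}=f^n_k$, whence
\[
\bP(Z_n=x^n_k)=f^n_{k-1}-f^n_k=\pi_n(x^n_k).
\]
These probabilities add up to one, so $Z_n$ is a.s.\ well defined and has law $\pi_n$. \qed

\section{Examples}\label{se:ex}

The slices also give a quick way to compute the Az\'ema--Yor rule, as two examples show.

\subsection{A three-point law}

The law $\mu=\frac29\delta_{-3}+\frac49\delta_0+\frac13\delta_2$, taken from \citet[Section~4]{Obloj}, has $\psi(0)=\frac67$, so the non-randomized Az\'ema--Yor rule does not embed it. Its tails with barycenters $1$ and $2$ are $\mu_1=\frac13\delta_0+\frac13\delta_2$ and $\mu_2=\frac13\delta_2$. Hence
\[
\nu_0=\tfrac29\delta_{-3}+\tfrac19\delta_0,\qquad \nu_1=\tfrac13\delta_0,\qquad\nu_2=\tfrac13\delta_2 .
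\]
By \eqref{eq:facts}, $Z_0$ equals $0$ with probability $\frac19$ and $-3$ otherwise, while $Z_1=0$ and $Z_2=2$. One toss at time zero suffices. The Markovian rule \eqref{eq:r} stops on reaching $-3$ or $2$, and with probability $\frac14$ at each visit to $0$.

\subsection{A two-sided geometric law}

Let $\mu(\{x\})=\frac13\,2^{-|x|}$ for $x\in\bZ$, a member of the family in \citet[Section~4.2]{HHOZ}. Here $g^x=4p^x$, so the Markovian rule stops with probability $\frac15$ at every step. Since $\psi(j)=j+1$ for integers $j\ge0$, we have $\mu_n=\mu|_{[n-1,\infty)}$ and $\Gamma^n=\frac43\,2^{-n}$ for $n\ge1$. Therefore
\[
\bP(Z_0=-j)=\tfrac13(j+1)2^{-j}\quad(j\ge1),\qquad Z_n=n-1\quad(n\ge1).
\]
The Az\'ema--Yor rule draws one random floor at the start. If the walk reaches $1$ before this floor, it stops at its next downward step.

\end{document}
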